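\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{{\rm T}}

\begin{document}

\title{Character decomposition of the toroidal\\
       Potts partition function by a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Richard and Jacobsen's decomposition of the
Potts partition function on a finite $L\times N$ torus into transfer
matrix characters. No connectivity states are counted and no linear
system is inverted. Cyclicity of the trace reduces the identity to
rotations, and for a rotation it follows from a single
inclusion--exclusion. We obtain the restricted partition functions and
the eigenvalue amplitudes for every $L$. The coefficients originally
printed are incorrect for $L\ge4$; we prove the corrected statement,
which agrees with the later work of the same authors.
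\end{abstract}

\section{Introduction}

In the cluster representation \cite{FK}, the partition function of the
$Q$-state Potts model on a graph $G=(V,E)$ reads
\begin{equation}
 Z=\sum_{E'\subseteq E} Q^{\nu(E')}\prod_{e\in E'}v_e \;,
 \label{Z}
\end{equation}
where $\nu(E')$ counts the clusters of $(V,E')$ and
$v_e={\rm e}^{J_e}-1$. Let $G$ be a lattice of width $L$ and length
$N$ drawn on a torus. Since clusters can wind around the torus, $Z$ is
not the trace of the $N$'th power of the connectivity transfer matrix.
Richard and Jacobsen \cite{RJ1} expressed it as a combination of
traces, or characters, in which $l$ marked clusters are propagated and
return permuted. In corrected form, their result is
\begin{equation}
 Z=\sum_{l=0}^{L}\frac{b^{(l)}}{l!}\,K_l
  +\sum_{\substack{d\ge1,\ n\ge2\\ dn\le L}}
   \tilde b^{(d)}\,K_{(d,n)} \;.
 \label{main}
\end{equation}
Here $K_l$ is the trace with $l$ marked clusters, and $K_{(d,n)}$
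collects the terms in which $dn$ marked clusters are permuted in $d$
cycles of length $n$. The coefficients are
\begin{equation}
 \tilde b^{(d)}=\sum_{j=0}^{d}(-1)^{d-j}\frac{2d}{d+j}
 \binom{d+j}{d-j}Q^j+(-1)^d(Q-1) \;,
 \label{btilde}
\end{equation}
together with $b^{(0)}=1$, $b^{(1)}=Q-1$, and
$b^{(l)}=\tilde b^{(l)}$ for $l\ge2$. The full result of
Ref.~\cite{RJ1} also fixes the number of winding clusters, and is
expressed over the irreducible representations (irreps) of the
symmetric group $S_l$.

A correction is needed because Ref.~\cite{RJ1} has
$(Q-2)^d+(-1)^d(Q-1)$ as the coefficient of $K_{(d,n)}$. This equals
$\tilde b^{(d)}$ only for $d=1$, and we give a counterexample with
$L=4$ in Sec.~\ref{sec:Zj}. In a sequel \cite{RJ2}, the authors noted
that their amplitudes at $l=4$ were wrong. They gave a simpler
derivation based on the cyclic group, and recovered the amplitudes
found in the continuum limit by Read and Saleur \cite{RS}.
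Morin-Duchesne, Pearce and Rasmussen \cite{MPR} proved a version for
loop models. All these lattice derivations describe the states
reproduced by an arbitrary configuration, count them level by level,
and then invert or resum the resulting relations. For the Potts model,
the levels $l=0,1$ and the cases $n=1$ and $n>1$ require separate
counts. It is in this enumeration that the error of Ref.~\cite{RJ1}
occurs.

Our aim is to remove the enumeration. We show by induction on the width
that the identity holds for each configuration separately. A
configuration which is not a rotation can be made narrower by cutting
the torus elsewhere. For a rotation, an alternating sum cancels every
state but one, and that same sum is the polynomial (\ref{btilde}). The
argument takes up Secs.~\ref{sec:red} and \ref{sec:sieve}, and does not
even use the dimensions of the state spaces.

Both ingredients have precedents. Reducing a trace to permutation
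diagrams is standard for diagram algebras (see, e.g.,
Ref.~\cite{Hal}), and rotations were used by Jones \cite{Jones} to find
the weights of the trace on the annular algebra. Chang and Shrock
\cite{CS}, following work of Biggs on chromatic polynomials, obtained
the $b^{(l)}$ from a sieve on colourings, which does not take the
permutations of marked clusters into account. What we add is a sieve
over rotation-invariant sets of join and detach operators. It acts on
both sides of the identity, and so proves it while producing all its
coefficients.

Section~\ref{sec:pre} contains the definitions and two elementary facts
about planarity. The decomposition is proved in Sec.~\ref{sec:dec}, and
its consequences for the eigenvalues are drawn in Sec.~\ref{sec:amp}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Slabs and the $Z_{j,n}$}

A {\em slab} is a finite graph embedded in the cylinder
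$[0,1]\times S^1$ that meets the left and right rims only in vertices
of degree one, called {\em terminals}. The $m\ge0$ terminals of a rim
are numbered by $\ZZ_m$ in cyclic order, in the same sense on both
rims. The product $AB$ is formed by placing $A$ to the right of $B$ and
identifying the terminals with equal numbers on the common rim. If $A$
has $m$ terminals on each rim, we say that it has {\em width} $m$.
Gluing its two rims then gives a graph on the torus, the {\em closure}
of $A$, and we call the glued circle the {\em seam}.

Consider a cluster $\Gamma$ of the closure. The net numbers of seam
crossings made by the closed paths in $\Gamma$ form a subgroup $n\ZZ$
of $\ZZ$, and we call $n=n(\Gamma)\ge0$ the {\em index} of $\Gamma$.%
\footnote{This is the number of branches $n_1$ of Ref.~\cite{RJ1}.
Clusters that are contractible or wind only vertically have index $0$,
and a cluster with cross topology has index $1$.}
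We introduce indeterminates $x_0=Q,x_1,x_2,\ldots$ and set
\begin{equation}
 w(A)=\prod_{\Gamma}x_{n(\Gamma)} \;.
\end{equation}
The closures of $AB$ and $BA$ are the same graph with two parallel
seams, which every closed path crosses the same net number of times.
Hence
\begin{equation}
 w(AB)=w(BA) \;,
 \label{cycw}
\end{equation}
even when the two products have different widths.

A component of $A$ without terminals contributes a factor $Q$ to
$w(A)$. Apart from this, $w(A)$ depends only on which terminals are
connected in $A$, since a path can be rerouted between its visits to
the seam. We therefore replace each component without terminals by a
factor $Q$, and identify slabs that connect their terminals in the same
way. We also allow linear combinations of slabs.

Now cut $G$ into $N$ identical layers along time slices of $L$
vertices. Each vertex on a slice is split into two halves, joined
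through a terminal by edges that are always occupied. The transfer
matrix $\T$ is the sum of the slabs given by the edge subsets of one
layer, each weighted by $\prod v_e$. Then $w(\T^N)$ is the sum
(\ref{Z}) with the weight of each cluster $\Gamma$ changed to
$x_{n(\Gamma)}$.%
\footnote{Weights depending on the winding also appear in the twisted
partition functions of Ref.~\cite{JRS}. Nothing in
Sec.~\ref{sec:dec} requires the layers to be identical.}

Let $Z_j$ be the part of $Z$ coming from configurations with exactly
$j$ clusters of non-zero index. For $j\ge1$, let $Z_{j,n}$ be the part
of $Z_j$ in which all of them have index $n$. Thus $Z_{j,n}/Q^j$ is the
coefficient of the monomial $x_n^j$ in $w(\T^N)$, and $Z_j/Q^j$ is the
coefficient of $x^j$ once all the $x_n$ with $n\ge1$ are set equal to
$x$.

\subsection{Action of the transfer matrix}

The {\em right state} of a slab is the partition of its right terminals
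into connected blocks, in which we mark the blocks connected to the
left rim. A {\em state} is any marked partition arising in this way,
and its {\em level} is the number $l$ of marked blocks. The state on
$m$ points consisting of $m$ marked singletons is called {\em full}.

At level $l$ we use the vector space whose basis consists of the states
with their marked blocks labelled by $1,\ldots,l$ in all possible ways.
A slab acts on a labelled state by being glued to its right. The result
is zero if two marked blocks become connected, or if a marked block
fails to reach the new right rim. Otherwise it is the labelled state
seen on the new rim, multiplied by $Q$ for each cluster that does not
reach this rim. This action respects products of slabs, and commutes
with the action of $S_l$ on the labels. The action of $\T$ at level $l$
is the matrix $\T_l$ of Refs.~\cite{RJ1,CS}.

\subsection{The characters $K_{l,C}$ and $K_{l,D}$}

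Choose one labelling $|s\rangle$ of each state $s$. We say that a slab
$A$ {\em reproduces} $s$ if $A|s\rangle=Q^rP|s\rangle$ for some $r$ and
some $P\in S_l$. For a conjugacy class $C$ of $S_l$, let $K_{l,C}(A)$
be the sum of the factors $Q^r$ over the level $l$ states reproduced
with $P\in C$. Equivalently,
\begin{equation}
 K_{l,C}(A)=\sum_{P\in C}\sum_s\langle s|P^{-1}A|s\rangle
 =\frac1{l!}\sum_{P\in C}\Tr\,(P^{-1}A) \;.
 \label{defK}
\end{equation}
The trace is over all labelled states at level $l$, and the second
equality holds because $A$ and $\sum_{P\in C}P^{-1}$ commute with
$S_l$. The trace form gives
\begin{equation}
 K_{l,C}(AB)=K_{l,C}(BA) \;,
 \label{cycK}
\end{equation}
again for products of possibly different widths.

When no argument is shown, it is understood to be $\T^N$. We write
$(d,n)$ for the class with $d$ cycles of length $n$, and abbreviate
$K_{dn,(d,n)}$ to $K_{(d,n)}$. Further,
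$K_l=\Tr\,(\T_l)^N=l!\,K_{l,{\rm Id}}$. For an irrep $D$ of $S_l$, let
$\T_{l,D}$ be the restriction of $\T_l$ to the isotypic component of
type $D$, and put $K_{l,D}=\Tr\,(\T_{l,D})^N$.

\subsection{Two consequences of planarity}
\label{sec:planar}

The embedding in the cylinder enters only through the following facts.
\begin{enumerate}
\item Disjoint paths joining the two rims meet both rims in the same
cyclic order.
\item A state which is not full has an unmarked singleton, or two
distinct neighbouring points $i,i+1$ in the same block.
\end{enumerate}
Fact 1 is seen by cutting the cylinder open along one of the paths.

Fact 2 is clear if all blocks are singletons. Otherwise, a slab with
this right state contains a simple path between two right terminals.
Such a path bounds a disc together with an interval of the right rim.
Choose the path so that this interval contains as few terminals as
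possible. If there is none in its interior, the ends of the path are
neighbours. If there is one, say $i$, then the component of $i$ cannot
meet the path or contain a second terminal of the interval, since
either would give a path in the disc with a smaller interval. This
component is thus confined to the disc, and $i$ is an unmarked
singleton.

\section{Decomposition of the partition function}
\label{sec:dec}

\subsection{The coefficients $\beta_C$}

Call a subset of a cyclic group $\ZZ_{2d}$ {\em sparse} if it contains
no two consecutive elements. Separating the sparse $k$-subsets
according to whether they contain $0$, one finds the classical count
\cite{Kap}
\[
 \binom{2d-k}{k}+\binom{2d-k-1}{k-1}
 =\frac{2d}{2d-k}\binom{2d-k}{k} \;,\qquad 0\le k\le d \;.
\]
Therefore
\begin{equation}
 f_d(x)\equiv\sum_{\substack{M\subseteq\ZZ_{2d}\\ M\ {\rm sparse}}}
 (-1)^{|M|}x^{d-|M|}
 =\sum_{j=0}^d(-1)^{d-j}\frac{2d}{d+j}\binom{d+j}{d-j}x^j \;.
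 \label{deff}
\end{equation}
We attach a coefficient $\beta_C$ to each class $C$. It is $1$ at level
$0$ and $x_1-1$ at level $1$. At higher levels we put
\begin{equation}
 \beta_{(d,n)}=f_d(x_n)+(-1)^d(x_1-1) \qquad (dn\ge2) \;,
 \label{beta}
\end{equation}
and $\beta_C=0$ for the remaining classes. We shall prove that every
slab $A$ of width $m$ satisfies
\begin{equation}
 w(A)=\Phi(A) \;,\qquad\mbox{where}\quad
 \Phi(A)\equiv\sum_{l,C}\beta_C\,K_{l,C}(A) \;.
 \label{claim}
\end{equation}
The proof is by induction on $m$. For $m=0$ the only state is the empty
one, and both sides equal $Q^r$, where $r$ is the number of components
of $A$. Let now $m\ge1$, and assume Eq.~(\ref{claim}) for width $m-1$.

\subsection{Reduction to rotations}
\label{sec:red}

Suppose first that the right state of $A$ is not full. By fact 2, some
right terminal $i$ is either connected to no other terminal, or
connected to its neighbour $i+1$. Let $A'$ be obtained from $A$ by
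erasing the component of $i$ in the first case, and by pulling $i$ off
the rim in the second. Then $A=BA'$, where $B$ carries $m-1$ strands
across the cylinder and restores the terminal $i$, either isolated or
attached to the strand ending at $i+1$. Since $A'B$ has width $m-1$,
Eqs.~(\ref{cycw}) and (\ref{cycK}) give
\begin{equation}
 w(A)=w(A'B)=\Phi(A'B)=\Phi(A) \;.
 \label{nonfull}
\end{equation}

Suppose next that the right state is full. Then $m$ distinct components
join the two rims, so each has exactly one terminal on either rim. By
fact 1, $A$ is a power of $Q$ times a rotation $\rho$, which connects
the left terminal $i$ to the right terminal $i+t$ for a fixed $t$. For
$m=1$ there are two states, one marked and one unmarked, and
$\Phi(\rho)=(x_1-1)+1=w(\rho)$. Only the rotations of width $m\ge2$
remain.

\subsection{The sieve}
\label{sec:sieve}

The cycles of $\rho$ are the residue classes modulo $d=\gcd(m,t)$, and
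they have length $n=m/d$. To a state $s$ we associate the set
$R(s)\subseteq\ZZ_{2m}$ defined by
\begin{align*}
 2i\in R(s)&\iff\mbox{$i$ is an unmarked singleton,}\\
 2i+1\in R(s)&\iff\mbox{$i$ and $i+1$ are in the same block.}
\end{align*}
This set is sparse, because a singleton is not joined to its
neighbours. By fact 2, it is empty exactly when $s$ is full.

For a sparse $M\subseteq\ZZ_{2d}$, let $\tilde M$ be its preimage in
$\ZZ_{2m}$. We build $e_M$ from $m$ straight strands, by cutting strand
$i$ whenever $2i\in\tilde M$, tying strand $i$ to strand $i+1$ whenever
$2i+1\in\tilde M$, and dividing by $Q$ for each cut. A cut strand is
never tied. Consequently:
\begin{itemize}
\item[(a)] every state $s$ produced by $e_M$ has
$\tilde M\subseteq R(s)$;
\item[(b)] if $\tilde M\subseteq R(s)$, then $e_M$ fixes every
labelling of $s$.
\end{itemize}
In (b), each tie joins two points that are already joined. Each cut
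removes an unmarked singleton, with a factor $Q$ cancelled by the
normalisation, and creates it again.

For $M\neq\emptyset$ the right state of $e_M\rho$ is not full, so
Eq.~(\ref{nonfull}) applies to it. Hence
\begin{equation}
 w(\rho)-\Phi(\rho)=\sum_M(-1)^{|M|}\,w(e_M\rho)
 -\sum_M(-1)^{|M|}\,\Phi(e_M\rho) \;,
 \label{sieve}
\end{equation}
where $M$ runs over all sparse subsets of $\ZZ_{2d}$. We show that both
sums equal $\beta_{(d,n)}$.

Consider the first sum. The closure of $\rho$ consists of $d$ closed
curves of index $n$, numbered by $\ZZ_d$. An element $2i$ of $M$ cuts
curve $i$ into $n$ pieces of index $0$, whose weight $Q^n$ is cancelled
by the normalisation. An element $2i+1$ ties curve $i$ to curve $i+1$.
Unless $M$ consists of all the odd elements, the ties group the uncut
curves into $d-|M|$ open chains. Each chain has index $n$, since its
strands form $n$ separate blocks which $\rho$ permutes cyclically. Thus
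$w(e_M\rho)=x_n^{d-|M|}$. If $M$ consists of all $d$ odd elements, all
strands are tied into one block. The closure is then a single cluster
of index $1$, with weight $x_1$ instead of $x_n^0=1$. By
Eq.~(\ref{deff}),
\begin{equation}
 \sum_M(-1)^{|M|}\,w(e_M\rho)=f_d(x_n)+(-1)^d(x_1-1)=\beta_{(d,n)} \;.
\end{equation}

Consider now the second sum. If $e_M\rho$ reproduces $s$, then
$\tilde M\subseteq R(s)$ by (a). Whenever this inclusion holds, it also
holds for the rotated state, because $\tilde M$ is invariant under the
shift by $2t$; so $e_M\rho|s\rangle=\rho|s\rangle$ by (b). It follows
that $e_M\rho$ reproduces exactly the $\rho$-invariant states with
$\tilde M\subseteq R(s)$. It does so with factor $1$, and with a
permutation whose class $C(s)$ does not depend on $M$. For a
$\rho$-invariant state, $R(s)$ is invariant under the shift by $2t$,
and so is the preimage of a sparse set $M_s\subseteq\ZZ_{2d}$.
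Therefore
\begin{equation}
 \sum_M(-1)^{|M|}\,\Phi(e_M\rho)
 =\sum_{s:\,\rho s=s}\beta_{C(s)}\sum_{M\subseteq M_s}(-1)^{|M|}
 =\beta_{(d,n)} \;.
\end{equation}
Indeed, the inner sum vanishes unless $M_s$ is empty, that is, unless
$s$ is full, and $\rho$ permutes the marked blocks of the full state in
$d$ cycles of length $n$.

The right-hand side of Eq.~(\ref{sieve}) is thus zero. This completes
the induction and proves Eq.~(\ref{claim}).

\subsection{Expansion of the restricted partition functions}
\label{sec:Zj}

By linearity, Eq.~(\ref{claim}) holds for $A=\T^N$. Setting all
$x_n=Q$ gives Eq.~(\ref{main}). The characters do not depend on the
$x_n$ with $n\ge1$, so we may also extract coefficients. Denote by
$b^{(l)}_j$ and $\tilde b^{(d)}_j$ the terms of degree $j$ in $b^{(l)}$
and $\tilde b^{(d)}$, the factor $Q^j$ included. Then, for every
$j\ge0$,
\begin{equation}
 Z_j=\sum_{l=0}^L\frac{b^{(l)}_j}{l!}\,K_l
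 +\sum_{\substack{d\ge1,\ n\ge2\\ dn\le L}}
  \tilde b^{(d)}_j\,K_{(d,n)} \;.
 \label{Zj}
\end{equation}
Likewise, for $j\ge1$ and $n\ge2$,
\begin{equation}
 Z_{j,n}=Q^j\sum_{d=j}^{\lfloor L/n\rfloor}(-1)^{d-j}
 \frac{2d}{d+j}\binom{d+j}{d-j}K_{(d,n)} \;,
 \label{Zjn}
\end{equation}
and $Z_{j,1}$ is given by Eq.~(\ref{Zj}) minus the sum of these
expressions over $n\ge2$. All these identities are polynomial in $Q$
and the $v_e$, and hold for all their values.

The corresponding formulae of Ref.~\cite{RJ1} have $(Q-2)^d$ in place
of $f_d(Q)$ in the coefficient of $K_{(d,n)}$ for $n\ge2$. They are
correct for $L\le3$, where only $d=1$ occurs, but
$f_2(Q)=(Q-2)^2-2$. Take the triangular lattice with $L=4$, $N=2$ and
all $v_e=v$. A layer preserves four marked blocks only if its occupied
edges are exactly the four horizontal ones or exactly the four diagonal
ones. Hence $K_{(2,2)}=v^8$, and the printed formula gives $Z+2v^8$
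instead of $Z$.%
\footnote{The half-turn on four points fixes six states at level $0$.
The rules of Ref.~\cite{RJ1} omit $\{1,2\}\{3,4\}$ and
$\{2,3\}\{4,1\}$. The correct count appears in Ref.~\cite{RJ2}.}

\section{Amplitudes of the eigenvalues}
\label{sec:amp}

\subsection{Expansion over the $K_{l,D}$}

By Schur's lemma, $\sum_{P\in C}P^{-1}$ acts on the isotypic component
of type $D$ as the scalar $c(D,C)=|C|\,\chi_D(C)/\dim(D)$, where
$\chi_D$ is the (real) character of $D$. Equation~(\ref{defK}) thus
gives $K_{l,C}=\sum_Dc(D,C)K_{l,D}/l!$, and Eq.~(\ref{Zj}) becomes
\begin{equation}
 Z_j=\sum_{l,D}b^{(l,D)}_jK_{l,D} \;,\qquad
 b^{(l,D)}_j=\frac1{l!}\Bigl[\,b^{(l)}_j
 +\sum_{\substack{dn=l\\ d\ge1,\ n\ge2}}
  c\bigl(D,(d,n)\bigr)\,\tilde b^{(d)}_j\Bigr] \;.
 \label{ZjD}
\end{equation}
Summing over $j\ge0$ gives the decomposition of $Z$ over the $K_{l,D}$.
Since $\sum_D\dim(D)\chi_D(C)=l!\,\delta_{C,{\rm Id}}$, we also obtain
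the sum rule
\begin{equation}
 \sum_D[\dim(D)]^2\,b^{(l,D)}_j=b^{(l)}_j \;.
\end{equation}

\subsection{Eigenvalues shared by the $\T_{l,D}$}

The degeneracies were worked out in Ref.~\cite{RJ1} by a recursive
procedure. As observed in Ref.~\cite{RJ2}, this can be avoided by
passing to the cyclic group. We include the short argument.

Let $l\ge1$. In a slab with right state $s$, fix one left terminal in
each component joining the rims. By fact 1, points chosen one from each
marked block lie in the cyclic order of these terminals. The marked
blocks thus have a well-defined cyclic order, which is preserved when
further slabs are glued on. The span $U_l$ of the states labelled in
this order is therefore stable under $\T_l$, as well as under the cycle
$\sigma=(12\ldots l)$. We choose the $|s\rangle$ in $U_l$.

Put $\omega={\rm e}^{2\pi{\rm i}/l}$, and let $\T_{l,k}$, for
$k\in\ZZ_l$, be the restriction of $\T_l$ to the eigenspace
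$\sigma=\omega^k$ of $U_l$. The whole space at level $l$ is the
representation of $S_l$ induced from $U_l$. By Frobenius reciprocity,
$\T_{l,D}$ is then equivalent to a direct sum containing
$\dim(D)\,\mu_{D,k}$ copies of each $\T_{l,k}$, where
\begin{equation}
 \mu_{D,k}=\frac1l\sum_{r=1}^l\omega^{-kr}\chi_D(\sigma^r) \;.
\end{equation}
For example, at level $4$ the irreps $[4]$, $[1^4]$, $[2^2]$, $[31]$
and $[21^2]$ contain respectively the sets of values $\{0\}$, $\{2\}$,
$\{0,2\}$, $\{1,2,3\}$ and $\{0,1,3\}$ of $k$. These are the
coincidences found within that level in Ref.~\cite{RJ1}.%
\footnote{Ref.~\cite{RJ1} also derives relations between different
levels, from classes of non-trivial permutations having one fixed
point. Such classes contain no power of $\sigma$, so their characters
vanish and those relations should be discarded.}

\subsection{Closed form of the amplitudes}

Since $U_l$ is stable, only the permutations $P=\sigma^r$ contribute to
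the first sum in Eq.~(\ref{defK}). The basis of $U_l$ consists of the
vectors $\sigma^u|s\rangle$ with $u\in\ZZ_l$, so
\[
 \sum_s\langle s|\sigma^{-r}\,\T^N|s\rangle
 =\frac1l\sum_{k\in\ZZ_l}\omega^{-kr}\,\Tr\,(\T_{l,k})^N \;.
\]
The permutation $\sigma^r$ has $\gcd(r,l)$ cycles of equal length.
Equation~(\ref{main}) therefore takes the form
\begin{align}
 Z&=K_0+(Q-1)K_1+\sum_{l=2}^L\sum_{k\in\ZZ_l}
   b^{(l,k)}\,\Tr\,(\T_{l,k})^N \;, \nonumber\\
 b^{(l,k)}&=\frac1l\sum_{r=1}^l\omega^{-kr}\,
   \tilde b^{(\gcd(r,l))} \;.
 \label{amp}
\end{align}
The formula for $Z_j$ is obtained by keeping the term of degree $j$ in
each coefficient. Every eigenvalue of $\T_{l,k}$, counted with
multiplicity, thus has amplitude $b^{(l,k)}$, whatever the lattice and
its width. These are the amplitudes of Refs.~\cite{RS,RJ2}. Up to level
$4$ they read
\begin{align*}
 b^{(2,0)}&=\tfrac12Q(Q-3) \;, &
 b^{(2,1)}&=\tfrac12(Q-1)(Q-2) \;,\\
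 b^{(3,0)}&=\tfrac13(Q^3-6Q^2+8Q-3) \;, &
 b^{(3,\pm1)}&=\tfrac13Q(Q-2)(Q-4) \;,\\
 b^{(4,0)}&=\tfrac14Q(Q-2)(Q-3)^2 \;, &
 b^{(4,\pm1)}&=\tfrac14Q(Q-1)(Q-3)(Q-4) \;,\\
 b^{(4,2)}&=\tfrac14(Q-1)(Q^3-7Q^2+14Q-4) \;.
\end{align*}
On a particular lattice further eigenvalues may coincide, and their
amplitudes then add up. For instance, if the marked blocks cannot be
permuted at level $L$, as on the square lattice, all the $\T_{L,k}$
have the same eigenvalue, with total amplitude
$\sum_kb^{(L,k)}=b^{(L)}$.

\section{Conclusion}

We have derived the toroidal character decomposition, with an
independent weight for each cluster index, from the cyclicity of the
trace and one alternating sum. The proof also accounts for the form of
the coefficients. The polynomial $f_d$ counts the ways of cutting and
tying $d$ parallel curves so that no cut curve is tied. The additional
term $(-1)^d(Q-1)$ comes from the single choice in which the ties go
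all the way around the cylinder and create a cluster with cross
topology. The argument is independent of the lattice, and for that
reason gives no information on the accidental degeneracies observed on
special lattices \cite{CS}.

\end{document}
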